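\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, amscd}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cF}{\check{\mathcal{F}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmint}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Twisted real Calabi-Yau manifolds]{On twisted real Calabi-Yau manifolds: Steenrod squares and integral cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

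\begin{abstract}
A Lagrangian section $\tau$ of a torus fibration on a Calabi-Yau manifold determines a real structure. The mod $2$ cohomology of the real locus $\Sigma_\tau$ is computed by a spectral sequence which starts from the cohomology of the mirror. For threefolds, Matessi identified one of its boundary maps with $D\mapsto D^2+DL$, where $L$ is mirror to $\tau$, and asked for the others. We show that in every dimension and bidegree the boundary map is the twisted Steenrod square $\Sq^2+L$ of the mirror. We then lift this to integer coefficients: a finite Fourier transform relates the integral cohomology of $\Sigma_\tau$ to that of the real locus of the mirror, twisted by $L$. For the quintic the relation is a closed formula. We also find that the untwisted real quintic has first rational Betti number $28$, which disproves a conjecture of Arg\"uz and Prince.
\end{abstract}

\maketitle

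\section{Introduction}

The real part of a complex variety with an anti-holomorphic involution is usually studied with $\Z_2=\Z/2\Z$ coefficients, where Smith theory bounds its cohomology by that of the variety. For hypersurfaces obtained by primitive patchworking, Renaudineau and Shaw \cite{RS} refined this bound to a spectral sequence. To pass from bounds to actual Betti numbers one must know its differentials, and even then one learns little about rational Betti numbers or torsion. We study both problems for Calabi-Yau manifolds fibred in tori, using mirror symmetry.

\subsection{Torus fibrations and their real structures}
Let $f:X\to B$ be a Lagrangian torus fibration over an $n$-dimensional affine manifold with singularities, and let $\check f:\check X\to B$ be the dual fibration. For $n=3$ such pairs were constructed topologically by Gross \cite{Gr}. A Lagrangian section $\tau$ gives the involution $\alpha\mapsto-\alpha-\tau$ of the fibres of $f$, see \cite{CBMS}. Its fixed locus $\Sigma_\tau$ is a branched covering of $B$ of degree $2^n$. We write $\Sigma$ for the untwisted real locus of $X$, where $\tau=0$, and $\check\Sigma$ for that of $\check X$.

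\subsection{The spectral sequence and mirror symmetry}
Put
\[ H^{p,q}=H^q(B,R^p\check f_*\Z_2)\cong H^q(B,R^{n-p}f_*\Z_2). \]
The section $\tau$ has a class $L_\tau\in H^{1,1}$, which one regards as a divisor on $\check X$. The groups $H^{p,q}$ form the first page of a spectral sequence converging to $H^*(\Sigma_\tau,\Z_2)$, with boundary maps
\[ \partial_\tau:H^{p,q}\longrightarrow H^{p+1,q+1}. \]
Let $n=3$. Starting from an exact sequence of Casta\~no-Bernard and Matessi \cite{CBM}, Arg\"uz and Prince \cite{AP} proved that $\partial_0D=D^2$ on $H^{1,1}$. Matessi \cite{Mat} proved that $\partial_\tau D=D^2+DL_\tau$ and that $\partial_\tau1=L_\tau$. In \cite[\S7.3]{Mat} he asked for a description of $\partial_\tau$ for all $n$, $p$ and $q$.

For patchworked Calabi-Yau hypersurfaces of any dimension, Matessi and Renaudineau have since proved the formula on $H^{0,0}$ \cite{MR1} and announced the one on $H^{1,1}$ \cite{MR2}. For general primitive patchworks, Chenal described the boundary maps on a distinguished subspace \cite{Ch2}. He also proved a duality theorem and a criterion for degeneration \cite{Ch1}.

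\subsection{Main results}
The dimension $n\ge2$ is arbitrary. We assume that $B$ is closed and that its local monodromy is generated mod $2$ by elementary matrices (Definition \ref{elem}). This holds for the fibrations considered in \cite{Gr,Mat}.

The Steenrod square $\Sq^2$ of $\check X$ vanishes on the fibres of $\check f$. It therefore raises the Leray filtration and induces an operation $\Sq^2:H^{p,q}\to H^{p+1,q+1}$, see \S\ref{steenrod}. Our first result answers Matessi's question.

\begin{thmint}\label{T1}
Let $\check f:\check X\to B$ be any $\Z_2$-simple compactification of the dual torus fibration. For all $n$, $p$, $q$ and all $\xi\in H^{p,q}$,
\[ \partial_\tau\xi=\Sq^2\xi+L_\tau\,\xi. \]
\end{thmint}

Since $\Sq^2D=D^2$ in degree two, the main theorem of \cite{Mat} is the case $n=3$, $p=q=1$. The results below depend only on $B$, and no compactification is needed to state them.

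We now pass to integer coefficients. The class $L_\tau$ defines a local system $\Z_\tau$ of infinite cyclic groups on $\check\Sigma$. It plays the role of the orientation sheaf of the real part of the mirror line bundle. We denote by $\Z_{(2)}$ the integers localized at $2$.

\begin{thmint}\label{T2}
There are canonical isomorphisms
\[ H^q(\Sigma_\tau,\Z)\otimes\Z[\tfrac12]\cong H^q(\check\Sigma,\Z_\tau)\otimes\Z[\tfrac12]. \]
Moreover there are free $\Z_{(2)}$-modules $C^{p,q}$ with $C^{p,q}/2=H^{p,q}$, and maps $m_r:C^{p,q}\to C^{p+r,q+1}$ for $r\in\Z$, such that
\[ d=\sum_{r>0}m_r+2m_0+\sum_{r>0}2^rm_{-r},\qquad
\check d=\sum_{r>0}2^rm_r+2m_0+\sum_{r>0}m_{-r} \]
are differentials computing $H^*(\Sigma_\tau,\Z)\otimes\Z_{(2)}$ and $H^*(\check\Sigma,\Z_\tau)\otimes\Z_{(2)}$ respectively. Reduced mod $2$ and filtered by $p$, they give all the pages of the spectral sequences of $\Sigma_\tau$ and $\check\Sigma$.
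\end{thmint}

Thus $m_1$ is an integral lift of the twisted square of $\check X$, while $m_{-1}$ lifts the square of $X$. The higher differentials of $\Sigma_\tau$ are governed by the components $2^rm_r$ of the integral coboundary of the real mirror.

We obtain closed formulas under the following conditions.
\begin{itemize}
\item[(C)] $H^{p,q}=0$ unless $p=q$ or $p+q=n$.
\item[(P)] Condition (C) holds, $n$ is odd, and $\bigoplus_qH^q(B,R^qf_*\Z_2)$ is the ring $\Z_2[h]/(h^{n+1})$, where $h\in H^1(B,R^1f_*\Z_2)$.
\end{itemize}
For $n=3$, condition (C) holds if $B$ is a $\Z_2$-homology sphere and $H^1(X,\Z_2)=H^1(\check X,\Z_2)=0$, see \cite[\S2.7]{Mat}. Condition (P) is modelled on hypersurfaces of odd degree $n+2$ in $\PP^{n+1}$, and it holds for the quintic. For an abelian group $G$ we write $2G=\{2g:g\in G\}$.

\begin{thmint}\label{T3}
(a) If (C) holds and $n\le4$, or if (P) holds, then the spectral sequence degenerates at the second page. That is,
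\[ H^*(\Sigma_\tau,\Z_2)\cong\ker\partial_\tau/\im\partial_\tau. \]
(b) If (P) holds, then
\[ H^q(\Sigma_\tau,\Z)\cong\begin{cases}
2H^q(\check\Sigma,\Z_\tau)\oplus\Z_2&\text{if $q$ is even and $0<q<n$},\\
2H^q(\check\Sigma,\Z_\tau)&\text{otherwise}.\end{cases} \]
\end{thmint}

Some hypothesis is needed in (a): in \S\ref{flat} we give a fibration in each dimension $n\ge3$ for which it fails. We do not decide whether (C) alone suffices for $n\ge5$.

\begin{thmint}\label{T4}
Let $X$ be the quintic threefold with Gross' fibration. Modulo odd torsion, the untwisted real loci satisfy
\[ H_1(\Sigma,\Z)\cong\Z^{28}\oplus\Z_2,\qquad H_1(\check\Sigma,\Z)\cong\Z^{28}\oplus\Z_2^{73}. \]
There is also a connected $(M-2)$-real quintic $\Sigma_\tau$ with $H_1(\Sigma_\tau,\Z)\cong\Z^{100}\oplus\Z_2$ modulo odd torsion.
\end{thmint}

Here $(M-2)$ means that the total mod $2$ Betti number is four less than that of $X$. The existence of such a quintic is due to \cite{Mat}.

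Arg\"uz and Prince conjectured that $H^1(\Sigma,\Z)$ and $H^2(\Sigma,\Z)$ are $2$-primary torsion groups for Calabi-Yau complete intersection threefolds in toric Fano varieties \cite[Conjecture 1.3]{AP2}. Theorem \ref{T4} disproves this. It also disagrees with the integral computation in \cite[Theorem 1.2]{AP2}, according to which $b_1(\check\Sigma,\Q)=0$, although it agrees with the mod $2$ Betti numbers in \cite{AP,AP2}. The lower bound $28$ can be checked on its own. It uses only the explicit cocycles of Section \ref{quintic} and the first assertion of Theorem \ref{T2}.

\subsection{Related ideas}
Theorem \ref{T1} is analogous to Totaro's description \cite{To} of the first differential in Pardon's spectral sequence for Witt groups, and relation \eqref{hopf} below is the topological form of Morel's Milnor-Witt relation \cite{Mo}. It is classical that the permutation modules on a $\Z_2$-vector space and on its dual agree away from $2$. This underlies the examples of Perlis \cite{Pe} and many uses of Sunada's method \cite{Su}. The doubling of torsion in Theorem \ref{T3}(b) and the cocycles of Lemma \ref{cocycle} have counterparts for real toric manifolds, see Cai and Choi \cite{CC}. Theorem \ref{T3}(a) parallels results for patchworks in \cite{Ch1,MR2}.

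\subsection{Structure of the paper}
Section \ref{setup} introduces the real loci and the spectral sequence in any dimension. Theorem \ref{T1} is proved in Section \ref{boundary}, Theorem \ref{T2} in Section \ref{fourier} and Theorem \ref{T3} in Section \ref{betti}. Section \ref{quintic} treats the quintic.

\section{Torus fibrations and real loci}\label{setup}

\subsection{The base}
Let $B$ be a closed connected triangulated $n$-manifold and let $\Delta$ be a subcomplex of dimension at most $n-2$. Assume that $B_0=B-\Delta$ has an affine atlas with transition maps in $\R^n\rtimes\mathrm{SL}(n,\Z)$. Let $j:B_0\to B$ be the inclusion, and let $\Lambda\subset TB_0$ and $\Lambda^*\subset T^*B_0$ be the integral lattices. We put
\[ V=\Lambda^*\otimes\Z_2,\qquad \cF^p=j_*\textstyle\bigwedge^pV,\qquad \F^p=j_*\bigwedge^pV^*. \]
Contraction with the volume form identifies $\F^{n-p}$ with $\cF^p$. From now on $H^{p,q}$ means $H^q(B,\cF^p)$, and $R^qf_*\Z_2$ in condition (P) means $\F^q$.

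A compactification of the torus bundle $TB_0/\Lambda$ is a closed manifold $\check X$ with a continuous map $\check f:\check X\to B$ which restricts over $B_0$ to this bundle. It is \emph{$\Z_2$-simple} if restriction gives isomorphisms $R^p\check f_*\Z_2\cong\cF^p$. The same terms apply to $T^*B_0/\Lambda^*$, $f:X\to B$ and $\F^p$. Gross' fibrations \cite{Gr} are $\Z_2$-simple, and a construction in higher dimensions was announced in \cite{RZ}.

For a simplex $\sigma$, let $U_\sigma$ be its open star. The set $U_\sigma-\Delta$ is connected, and its monodromy is the local monodromy at any interior point of $\sigma$.

\begin{defi}\label{elem}
We call $B$ \emph{elementary} if for every $\sigma$ the monodromy group of $V$ on $U_\sigma-\Delta$ is generated by elementary matrices in some basis $e_1,\dots,e_n$. An elementary matrix sends one vector $e_k$ to $e_k+e_i$, with $i\ne k$, and fixes the others.
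\end{defi}

We always assume that $B$ is elementary. The condition is symmetric in $V$ and $V^*$. It holds at focus-focus points, and along the edges and at the positive and negative vertices in dimension three. In any dimension it holds for the simple singularities of \cite{GS} when the simplices in their definition are standard. Indeed the local monodromy group is then $\bigoplus_i\Hom(Q_i,P_i)$ for a splitting $\Lambda=\Lambda'\oplus\bigoplus_i(P_i\oplus Q_i)$.

All our sheaves are constant on open simplices. Such a sheaf has no higher cohomology on $U_\sigma$, and its sections over $U_\sigma$ form its stalk along $\sigma$ \cite[\S8.1]{KS}. We therefore compute cohomology with the \v Cech complex of the cover by the stars $U_i$ of the vertices, taken in some order.

\subsection{The real loci}
By a \emph{twist} $\tau$ we mean any $1$-cocycle $\{\tau_{ik}\}$ of $\cF^1$, and $L_\tau\in H^{1,1}$ is its class. It defines a $V$-torsor $A\to B_0$ with sections $s_i$ over $U_i-\Delta$ such that $s_k-s_i=\tau_{ik}$. The torsor has a section over $B_0$ if and only if $L_\tau=0$.

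Let $\pi_\tau:\Sigma_\tau\to B$ be the completion of $A$ to a branched covering \cite{Fox}. It is a compact polyhedron, whose points over $b$ are the orbits of the local monodromy at $b$. For a commutative ring $G$ we have
\[ \pi_{\tau*}G=j_*\Maps(A,G),\qquad H^q(\Sigma_\tau,G)=H^q(B,\pi_{\tau*}G), \]
where $\Maps(A,G)$ is the local system of functions on the fibres of $A$. Likewise $\check\pi:\check\Sigma\to B$ is the completion of the covering $V^*\to B_0$.

For a Lagrangian section with local lifts $\tilde\tau_i$ to $T^*B_0$, the fixed locus of the involution over $B_0$ is such a torsor, with $s_i=-\tilde\tau_i/2$ \cite[\S4.2]{Mat}. The whole fixed locus is $\Sigma_\tau$ whenever it is a closed $n$-manifold with finite fibres over $B$, as it is in \cite{Mat}. The reason is that the preimage of $\Delta$ then has codimension at least two, so it does not separate locally.

\subsection{Local bases}
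Fix $\sigma$, a point $b\in U_\sigma-\Delta$ and a basis of $V_b$ as in Definition \ref{elem}. Use $s_i$, for a vertex $i$ of $\sigma$, to identify $A$ with $V$ over $U_\sigma-\Delta$. For $S\subset\{1,\dots,n\}$ let $V_S$ be the span of the $e_k$ with $k\in S$, and let $e_S$ be their wedge product. Let $\delta_S$ be the indicator function of $V_S\subset V_b$, and let $\check\delta_S$ be that of $V_S^\perp\subset V_b^*$. Call $S$ \emph{admissible} if the monodromy preserves $V_S$.

\begin{lem}\label{bases}
As $S$ runs over the admissible sets, the $\delta_S$ form a basis of $\pi_{\tau*}G(U_\sigma)$, the $\check\delta_S$ form a basis of $\check\pi_*G(U_\sigma)$, and the $e_S$ form a basis of $\bigoplus_p\cF^p(U_\sigma)$.
\end{lem}

\begin{proof}
In each case we must find the monodromy invariants. The module $\Maps(V_b,G)$ is a tensor product of $n$ copies of $\Maps(\Z_2,G)$, so the $\delta_S$, for all $S$, form a basis of it. The matrix $g:e_k\mapsto e_k+e_i$ acts only on the factor $\Maps(\langle e_i,e_k\rangle,G)$. Its orbits on this plane are $\{0\}$, $\{e_i\}$ and $\{e_k,e_k+e_i\}$. The invariants in this factor are therefore spanned by the indicators of $0$, $\langle e_i\rangle$ and $\langle e_i,e_k\rangle$. Hence the $g$-invariant functions are spanned by the $\delta_S$ such that $k\in S$ implies $i\in S$, that is, such that $gV_S=V_S$.

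The map $g-1$ kills $e_S$ for these $S$, and sends the other $e_S$ to distinct basis vectors. So the same sets index a basis of the $g$-invariants in $\bigwedge V_b$. Now intersect over the generators $g$. The statement for $\check\delta_S$ is the first statement applied to $V^*$.
\end{proof}

\subsection{The spectral sequence}
As in \cite[\S7.2]{Mat}, let $\K^k\subset\pi_{\tau*}\Z_2$ consist of the functions which are polynomials of degree at most $k$ on the fibres of $A$. We put $\I^p_\tau=\K^{n-p}$. Taking the part of top degree gives a map $\I^p_\tau\to\F^{n-p}=\cF^p$ with kernel $\I^{p+1}_\tau$. We call it the \emph{symbol}.

In coordinates $\delta_S=\prod_{k\notin S}(1+x_k)$. So $\I^p_\tau(U_\sigma)$ is spanned by the admissible $\delta_S$ with $|S|\ge p$, and the symbol of $\delta_S$ is $e_S$. By Lemma \ref{bases} we get $\I^p_\tau/\I^{p+1}_\tau\cong\cF^p$, and hence a spectral sequence
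\[ E_1^{p,q}=H^{p,q}\Longrightarrow H^q(\Sigma_\tau,\Z_2),\qquad d_r:E_r^{p,q}\to E_r^{p+r,q+1}. \]
The boundary map $\partial_\tau=d_1$ is the connecting homomorphism of
\begin{equation}\label{ext}
0\longrightarrow\cF^{p+1}\longrightarrow\I^p_\tau/\I^{p+2}_\tau\longrightarrow\cF^p\longrightarrow0.
\end{equation}
In the same way $\check\delta_S$ is a polynomial of degree $|S|$ with symbol $e_S$. The degree filtration of $\check\pi_*\Z_2$ gives the spectral sequence of $\check\Sigma$. It has the same first page, and boundary maps $\check\partial:H^{p,q}\to H^{p-1,q+1}$.

\section{The boundary maps}\label{boundary}

We prove Theorem \ref{T1}. We first reduce to $\tau=0$, and then we realize \eqref{ext} by a generalized cohomology theory applied to the fibres of $\check f$.

\subsection{Dependence on the twist}
Write $[a]$ for the indicator function of a point $a$. Under convolution $\Maps(V_b,\Z_2)$ is the group ring
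\[ \Z_2[V_b]=\Z_2[z_1,\dots,z_n]/(z_1^2,\dots,z_n^2),\qquad z_k=1+[e_k]. \]
Here $\delta_S=\prod_{k\in S}z_k$. Thus the stalk of $\I^p_0$ at $b$ is the power $I^p$ of the augmentation ideal, which is the form of the filtration used in \cite{RS}. The symbol identifies $\bigoplus I^p/I^{p+1}$ with the ring $\bigwedge V_b$, and it sends $1+[v]$ to $v$. Over $U_i$, convolution with $[s_i]$ is an isomorphism $\I_0^p\to\I^p_\tau$ which preserves symbols.

\begin{prop}\label{twist}
We have $\partial_\tau\xi=\partial_0\xi+L_\tau\xi$. The map $\partial_0$ is a derivation of the ring $\bigoplus H^q(B,\cF^p)$. It satisfies $\partial_0D=D^2$ on $H^{1,1}$, and it vanishes on $H^{n-1,q}$.
\end{prop}

\begin{proof}
Lift a cocycle representing $\xi\in H^{p,q}$ to a cochain $\gamma$ of $\I_0^p$. Then $\Gamma_{i_0\dots i_q}=\gamma_{i_0\dots i_q}[s_{i_0}]$ lifts it to $\I_\tau^p$. Since $[s_{i_1}]=[\tau_{i_0i_1}][s_{i_0}]$, the coboundary of $\Gamma$ is
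\[ (d\Gamma)_{i_0\dots i_{q+1}}=\Big((d\gamma)_{i_0\dots i_{q+1}}+(1+[\tau_{i_0i_1}])\,\gamma_{i_1\dots i_{q+1}}\Big)[s_{i_0}]. \]
Taking symbols gives the first claim. The second follows from the Leibniz rule for cochains with values in the filtered sheaf of rings $\I^0_0$.

Every $D\in H^{1,1}$ is $L_\tau$ for some twist, and then $0=\partial_\tau\partial_\tau1=\partial_0D+D^2$. Finally, evaluation at the origin splits \eqref{ext} when $\tau=0$ and $p=n-1$.
\end{proof}

In particular, for threefolds the map $H^{2,2}\to H^{3,3}$ left open in \cite{Mat} is multiplication by $L_\tau$.

\subsection{The Steenrod square and the Leray filtration}\label{steenrod}
In the rest of this section $\check f$ is $\Z_2$-simple, and ordinary cohomology has $\Z_2$ coefficients. Let $\HH$ be the mod $2$ Eilenberg-MacLane spectrum. Define a spectrum $\W$ by the exact triangle
\[ \W\xrightarrow{\ \rho\ }\HH\xrightarrow{\Sq^2}\HH[2]\xrightarrow{\ \kappa\ }\W[1]. \]
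If $\Sq^2$ vanishes on the cohomology of a space $Y$, we get exact sequences
\begin{equation}\label{Wseq}
0\longrightarrow H^{p+1}(Y)\xrightarrow{\ \kappa\ }\W^p(Y)\xrightarrow{\ \rho\ }H^p(Y)\longrightarrow0.
\end{equation}
By the Cartan formula this applies to a torus. It also applies to $Y_\sigma=\check f^{-1}(U_\sigma)$. Indeed the Leray spectral sequence over $U_\sigma$ gives $H^p(Y_\sigma)=\cF^p(U_\sigma)$, and this injects into the cohomology of a smooth fibre.

As $\sigma$ varies, the sequences \eqref{Wseq} for $Y_\sigma$ form a short exact sequence of \v Cech complexes. We denote its connecting homomorphism by
\[ \Sq^2:H^{p,q}\longrightarrow H^{p+1,q+1}. \]
The next lemma justifies the name. Let $F^q$ be the Leray filtration of $H^*(\check X)$. We say that $\xi\in H^{p,q}$ \emph{represents} $x\in F^qH^{p+q}(\check X)$ if $\xi$ is a permanent cycle of the Leray spectral sequence, and $\xi$ and $x$ have the same class in $F^q/F^{q+1}$.

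\begin{lem}\label{graded}
If $\xi$ represents $x$, then $\Sq^2x$ lies in $F^{q+1}$ and is represented by $\Sq^2\xi$.
\end{lem}

\begin{proof}
This is the standard geometric boundary argument. Let $Y\simeq\check X$ be the space glued from the products $Y_\sigma\times\sigma$, as in \cite{Se}. Let $Y_q$ be the part where $\dim\sigma\le q$. For any cohomology theory $\mathsf h$ we have
\[ \mathsf h^{p+q}(Y_q,Y_{q-1})=\prod_{\dim\sigma=q}\mathsf h^p(Y_\sigma), \]
and the coboundary of the triple $(Y_{q+1},Y_q,Y_{q-1})$ is the \v Cech differential. For $\mathsf h=\HH$ this filtration gives the Leray spectral sequence.

Put $m=p+q$. By hypothesis $x$ lifts to $x'\in H^m(Y,Y_{q-1})$ whose restriction to $(Y_q,Y_{q-1})$ is a cocycle in the class $\xi$. By \eqref{Wseq} this cocycle is $\rho w$ for some $w\in\W^m(Y_q,Y_{q-1})$. Complete $w$ and $x'$ to a morphism of exact triangles
\[ \begin{CD}
Y_q/Y_{q-1}@>>>Y/Y_{q-1}@>>>Y/Y_q@>>>(Y_q/Y_{q-1})[1]\\
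@VwVV@Vx'VV@VzVV@Vw[1]VV\\
\W[m]@>\rho>>\HH[m]@>\Sq^2>>\HH[m+2]@>\kappa>>\W[m+1].
\end{CD} \]
The middle square says that $z\in H^{m+2}(Y,Y_q)$ lifts $\Sq^2x$. Let $\bar z$ be the restriction of $z$ to $(Y_{q+1},Y_q)$. The right square says that $\kappa\bar z$ is the \v Cech coboundary of $w$, up to an irrelevant sign. So $\bar z$ lies in the class $\Sq^2\xi$.
\end{proof}

The Leray spectral sequence is multiplicative. So when it degenerates, $\Sq^2+L_\tau$ is the associated graded of the operation $x\mapsto\Sq^2x+\ell x$ on $H^*(\check X)$, where $\ell\in H^2(\check X)$ is any class represented by $L_\tau$.

\subsection{The $\W$-cohomology of a torus}
Let $T=T_bB_0/\Lambda_b$. Then $H^1(T,\Z)=\Lambda_b^*$ and $H^p(T)=\bigwedge^pV_b$.

\begin{lem}\label{torus}
There is an isomorphism $I^p/I^{p+2}\to\W^p(T)$, natural with respect to isomorphisms of tori, which identifies the stalk of \eqref{ext} for $\tau=0$ with the sequence \eqref{Wseq} for $T$.
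\end{lem}

\begin{proof}
Let $\pi_s^*(T)$ be the stable cohomotopy ring of $T$, and let $\eta\in\pi_s^{-1}(T)$ be the Hopf element. An element $u\in\Lambda_b^*$ is a map $T\to S^1$, so it has a class $\{u\}\in\pi_s^1(T)$. We have $\{u\}^2=0$, because $\pi_s^2(S^1)=0$. The Hopf construction on the multiplication $S^1\times S^1\to S^1$ is the Hopf map, and therefore
\begin{equation}\label{hopf}
\{u+v\}=\{u\}+\{v\}+\eta\{u\}\{v\}.
\end{equation}
In the commutative ring $\pi_s^*(T)/2$ this gives $\{2v\}=0$, and then $\{u+2v\}=\{u\}$. So there $\{u\}$ depends only on the class of $u$ in $V_b$.

Consider the Rees ring $R=\bigoplus_{p\in\Z}I^p$, where $I^p=\Z_2[V_b]$ for $p\le0$. Let $t$ be the element $1$ placed in degree $-1$. Multiplication by $t$ is the inclusion $I^{p+1}\to I^p$. For $v\in V_b$ let $z_v=1+[v]$, placed in degree $1$. Then
\[ R=\Z_2[t,z_{e_1},\dots,z_{e_n}]/(z_{e_1}^2,\dots,z_{e_n}^2),\qquad z_{u+v}=z_u+z_v+tz_uz_v. \]
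Define a homomorphism of graded rings $\psi:R\to\pi_s^*(T)/2$ by $t\mapsto\eta$ and $z_{e_k}\mapsto\{e_k\}$. Comparing the last relation with \eqref{hopf} gives $\psi(z_v)=\{v\}$ for every $v$. Hence $\psi$ does not depend on the basis.

The nonzero homotopy groups of $\W$ are $\pi_0=\pi_1=\Z_2$. Let $\epsilon$ generate $\pi_0$. Then $\epsilon\eta$ generates $\pi_1$. Otherwise $\epsilon$ would extend over the cone of $\eta$, which is a desuspension of $\mathbb{CP}^2$, and $\Sq^2$ would vanish on its bottom class. Thus $\rho\epsilon$ is the unit of $\HH$, and $\epsilon\eta$ is the image of this unit under $\kappa$.

Since $2\epsilon=0$ and $\epsilon\eta^2=0$, the composite $\theta=\epsilon_*\psi$ is a well defined map from $R^p/t^2R^{p+2}=I^p/I^{p+2}$ to $\W^p(T)$. The Hurewicz map to $H^*(T)$ is multiplicative and sends $\{v\}$ to $v$. Therefore
\[ \rho\theta(z_{v_1}\cdots z_{v_p})=v_1\wedge\dots\wedge v_p,\qquad
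\theta(t\,z_{v_0}\cdots z_{v_p})=\kappa(v_0\wedge\dots\wedge v_p). \]
So $\theta$ is a map of extensions which is the identity at both ends.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Restriction to the smooth fibres, followed by Lemma \ref{torus}, maps $\W^p(Y_\sigma)$ to the monodromy invariants of $I^p/I^{p+2}$ on $U_\sigma-\Delta$. These invariants contain $(\I_0^p/\I_0^{p+2})(U_\sigma)$. They are equal to it, because both groups have $\cF^{p+1}(U_\sigma)$ as the kernel of their map to $\cF^p(U_\sigma)$, and the smaller one already surjects. By the five lemma we obtain isomorphisms
\[ \W^p(Y_\sigma)\cong(\I_0^p/\I_0^{p+2})(U_\sigma). \]
They commute with restriction and identify \eqref{Wseq} with \eqref{ext}. Hence $\partial_0=\Sq^2$, and Proposition \ref{twist} completes the proof. \qed

\section{The Fourier transform}\label{fourier}

\subsection{A local system on the real mirror}
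For $y\in V_b^*$, consider the functions $\chi:A_b\to\Z$ such that
\[ \chi(a+v)=(-1)^{\langle v,y\rangle}\chi(a)\quad\text{for all }v\in V_b. \]
They form an infinite cyclic group, and these groups form a local system on the covering $V^*$. Evaluation at $s_i$ trivializes it over $U_i-\Delta$. So it extends to a local system $\Z_\tau$ on $\check\Sigma$, with transition functions $(-1)^{\langle\tau_{ik},y\rangle}$.

Define a map of sheaves $\Phi:\pi_{\tau*}\Z\to\check\pi_*\Z_\tau$ by
\[ (\Phi\phi)(y)(a)=\sum_{v\in V_b}(-1)^{\langle v,y\rangle}\phi(a+v). \]
Over $U_\sigma$ we trivialize $A$ and $\Z_\tau$ by the same section $s_i$. Summing a character over the subgroup $V_S$ gives, in the bases of Lemma \ref{bases},
\begin{equation}\label{diag}
\Phi\,\delta_S=2^{|S|}\,\check\delta_S.
\end{equation}
So the elementary divisors of $\Phi$ record the filtration of Section \ref{setup}, also at the singular points.

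\subsection{Proof of Theorem \ref{T2}}
By \eqref{diag}, $\Phi$ becomes an isomorphism after inverting $2$. This proves the first assertion.

Let $(C,d)$ be the \v Cech complex of $\pi_{\tau*}\Z_{(2)}$. It has a basis formed by the $\delta_S$ on the various $U_\sigma$, and we give $\delta_S$ the \emph{weight} $|S|$. Matching $\delta_S$ with $\check\delta_S$, we regard the \v Cech differential of $\check\pi_*\Z_\tau\otimes\Z_{(2)}$ as a second differential $\check d$ on $C$. Let $2^w$ be the operator which multiplies vectors of weight $p$ by $2^p$. Then \eqref{diag} says that
\begin{equation}\label{conj}
\check d=2^w\,d\,2^{-w}.
\end{equation}
If $d^{(r)}$ is the component of $d$ which raises the weight by $r$, then $\check d=\sum_r2^rd^{(r)}$. As $\check d$ is integral, $d^{(-r)}$ is divisible by $2^r$ for $r>0$.

Modulo $2$, the map $d$ does not lower weights and $\check d$ does not raise them. The two resulting filtered complexes are those which define the spectral sequences of $\Sigma_\tau$ and $\check\Sigma$. Both have associated graded $(C/2,d^{(0)})$, the \v Cech complex of $\bigoplus\cF^p$.

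Suppose that $d^{(0)}\not\equiv0$ mod $2$. Then there are basis vectors $x,y$ of the same weight $p$ such that the coefficient of $y$ in $dx$ is a unit. Its coefficient in $\check dx$ is the same. Divide $(C,d)$ by the acyclic subcomplex $\langle x,dx\rangle$, and divide $(C,\check d)$ by $\langle x,\check dx\rangle$. Both quotients are free on the remaining basis vectors. Over $\Q$ the map $2^w$ carries the first subcomplex onto the second, so \eqref{conj} holds for the quotients.

Modulo $2$, each of the two subcomplexes has an acyclic associated graded, concentrated in weight $p$. The quotient filtrations are given by the weights of the remaining vectors. So both spectral sequences are unchanged from the first page on.

After finitely many such steps $d^{(0)}\equiv0$ mod $2$. The part $C^{p,q}$ of weight $p$ and degree $q$ then satisfies $C^{p,q}/2=H^{p,q}$. It remains to put $m_0=d^{(0)}/2$, and $m_r=d^{(r)}$, $m_{-r}=d^{(-r)}/2^r$ for $r>0$. \qed

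\section{Betti numbers and torsion}\label{betti}

\subsection{Vanishing of higher differentials}
The first lemma needs no hypothesis on the groups $H^{p,q}$.

\begin{lem}\label{corners}
For $r\ge2$, no nonzero $d_r$ leaves $E_r^{0,0}$ or enters $E_r^{n,n}$.
\end{lem}

\begin{proof}
Suppose $L_\tau=0$, so that $A$ has a section. Its indicator function lifts $1\in H^{0,0}$ to $H^0(\Sigma_\tau,\Z_2)$. Evaluation on it splits the inclusion $\I^n_\tau=\K^0\subset\pi_{\tau*}\Z_2$. Both claims follow.

Suppose $L_\tau\ne0$. Then $\partial_\tau1\ne0$, so $E_2^{0,0}=0$. The group $E_2^{n,n}$ is the image of $H^n(B,\K^0)\to H^n(B,\K^1)$. Since $\dim\Delta\le n-2$, we have $H^n(B,\K^k)=H^n_c(B_0,\K^k)$. By Poincar\'e duality this is the space of monodromy coinvariants of $\K^k_b$. If the image were nonzero, there would be an invariant linear functional on the affine functions of $A_b$ which takes the value $1$ on the constant $1$. Such a functional is evaluation at a point of $A_b$. That point gives a section of $A$, a contradiction. So $E_2^{n,n}=0$.
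\end{proof}

\begin{lem}\label{survive}
If (P) holds, then the generator $h^q$ of $H^{n-q,q}=H^q(B,\F^q)$ survives to a nonzero element of $E_\infty$, for $0\le q\le n$.
\end{lem}

\begin{proof}
We have $H^2(B,\K^0)=H^{n,2}=0$, so $h$ lifts to $\tilde h\in H^1(B,\K^1)$. Pointwise multiplication maps $\K^k\otimes\K^l$ to $\K^{k+l}$ and induces the wedge product on $\bigoplus\F^k$. Hence $\tilde h^q\in H^q(B,\K^q)$ lifts $h^q$, and $h^q$ is a permanent cycle.

If $h^q$ vanished in $E_\infty$, the image of $\tilde h^q$ in $H^q(\Sigma_\tau,\Z_2)$ would come from $H^q(B,\K^{q-1})$. Multiplying by $\tilde h^{n-q}$, we would find that $\tilde h^n\in H^n(B,\K^n)$ comes from $H^n(B,\K^{n-1})$. Then $h^n=0$, contrary to (P).
\end{proof}

\subsection{Proof of Theorem \ref{T3}(a)}
Under (C), a nonzero $d_r$ with $r\ge2$ has one of the forms
\[ E_r^{q,q}\to E_r^{n-q-1,q+1}\quad(r=n-2q-1),\qquad E_r^{n-q,q}\to E_r^{q+1,q+1}\quad(r=2q+1-n). \]
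If $n\le4$, then $q=0$ in the first case and $q+1=n$ in the second, and Lemma \ref{corners} applies. Under (P), both cases are excluded by Lemma \ref{survive}. \qed

\subsection{Proof of Theorem \ref{T3}(b)}
The ranks and the odd torsion agree by Theorem \ref{T2}, so we only need to compare the $2$-primary torsion.

For $q=0,1,n$ the group $H^q(\Sigma_\tau,\Z)$ is torsion free. For $q=n$ this is because it equals $H^n_c(A,\Z)$ and $A$ is an orientable manifold. In the same degrees the torsion of $H^q(\check\Sigma,\Z_\tau)$ is killed by $2$. Indeed $H_0(\check\Sigma,\Z_\tau)$ and $H^n_c(V^*,\Z_\tau)$ are sums of copies of $\Z$ and $\Z_2$. This leaves $2\le q\le n-1$.

We use the complexes of Theorem \ref{T2}. By (P) we have $C^q=D^q\oplus\Z_{(2)}a_q$, where $D^q$ has weight $q$, and $a_q$ has weight $n-q\ne q$ and reduces to $h^q$. Write
\[ d=\begin{pmatrix}\alpha_q&\beta_q\\ \gamma_q&\varepsilon_q\end{pmatrix}:D^q\oplus\Z_{(2)}a_q\longrightarrow D^{q+1}\oplus\Z_{(2)}a_{q+1}. \]
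The lower right entry of $\check d$ is $\varepsilon_q/2$. Proposition \ref{twist}, with $V$ and $V^*$ exchanged, gives $\check\partial h^q=qh^{q+1}$. So $\varepsilon_q/2$ is a unit for odd $q<n$.

We may apply any change of basis $g$ such that $g$ and $2^wg2^{-w}$ are both invertible over $\Z_{(2)}$. This preserves \eqref{conj} and the cohomology of both complexes.

\medskip
\emph{Step 1: we make all $\beta_q$ and $\gamma_q$ even.}
By Lemma \ref{survive}, the complex $(C/2,d)$ has a cocycle of the form $a_q+(\text{terms of higher weight})$. This cocycle is not the sum of a coboundary and terms of higher weight. So there is a functional $\lambda_q$ on $C^q/2$ with $\lambda_q(a_q)=1$ which vanishes on coboundaries and on vectors of weight greater than $n-q$.

If $q>n-q$, replace $a_q$ by a lift of this cocycle. If $q<n-q$, replace each basis vector $x$ of $D^q$ by $x+\lambda_q(x)a_q$, lifting the coefficient to $0$ or $1$. In both cases $a_q$ is now a cocycle mod $2$, and $D^q/2=\ker\lambda_q$ contains the coboundaries. Hence all $\beta_q$ and $\gamma_q$ are even. We have only added vectors of higher weight to basis vectors, so $2^wg2^{-w}\equiv1$ mod $2$. Thus the change is allowed, and $\varepsilon_q/2$ remains a unit for odd $q<n$.

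\medskip
\emph{Step 2: we split off $a_1,\dots,a_{n-1}$.}
Let $q<n$ be odd. Then $\varepsilon_q$ divides $\beta_q$ and $\gamma_q$, so we can clear these blocks by integral row and column operations with pivot $\varepsilon_q$. Their conjugates by $2^w$ are the corresponding operations on $\check d$. These are integral too, because their pivot $\varepsilon_q/2$ is a unit. Only the bases of $C^q$ and $C^{q+1}$ change, so we can do this for all odd $q<n$ independently.

Now $d^2=0$ implies that $da_{q+1}=0$ and that no coboundary has a component along $a_q$. So $\langle a_q,a_{q+1}\rangle$ is a direct summand of both complexes. It contributes $\Z_2$ to $H^{q+1}(C,d)$ and nothing to $H^*(C,\check d)$.

\medskip
\emph{Step 3: we compare what remains.}
The complementary summand is $D^q$ in each degree $0<q<n$. By \eqref{conj} we have $\check d=2d$ on $D^{q-1}$ for $2\le q\le n-1$. In a complex of free modules, the torsion of $H^q$ is the torsion of the cokernel of the incoming differential. Let $2^{k_i}$, with $k_i\ge0$, be the nonzero elementary divisors of $d:D^{q-1}\to D^q$. The two torsion groups are then $\bigoplus\Z/2^{k_i}$ and $\bigoplus\Z/2^{k_i+1}$, and the first is isomorphic to twice the second. \qed

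\subsection{A spectral sequence which does not degenerate}\label{flat}
Let $B$ be the quotient of $\R^3$ by the group generated by
\[ g_1(y)=(-y_1,y_3+1,y_2+1),\qquad g_2(y)=y+(1,0,0),\qquad g_3(y)=y+(0,1,-1). \]
It is a closed flat manifold, with $\Delta=\emptyset$, and $X=T^*B/\Lambda^*$ is a flat K\"ahler threefold with trivial canonical bundle. Let $\phi=\frac12y_1+\frac14(y_2-y_3)^2$. The forms $g_i^*d\phi-d\phi$ are $-dy_1$, $0$ and $dy_2-dy_3$. They are integral, so $d\phi$ defines a Lagrangian section $\tau$.

The monodromy of $\Sigma_\tau$ on the fibre $\Z_2^3$ is generated by
\[ x\mapsto(x_1+1,x_3,x_2)\qquad\text{and}\qquad x\mapsto(x_1,x_2+1,x_3+1). \]
This is a free action of $\Z_2^2$, so $\Sigma_\tau$ has two components. The functions $1$ and $x_2+x_3$ are invariant. The quadratic function $x_1(x_2+x_3)+x_2$ is fixed by the first generator and changes by a constant under the second. The symbols of these three functions therefore lie in $\ker\partial_\tau$, and
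\[ \sum_p\dim E_2^{p,0}\ge3>2=\dim H^0(\Sigma_\tau,\Z_2). \]
Taking the product of $B$ with $n-3$ circles multiplies both numbers $3$ and $2$ by $2^{n-3}$. This gives an example in each dimension $n\ge3$.

\section{Real quintics}\label{quintic}

Let $B$ be the affine quintic of \cite[\S2.4]{Mat}. We use the following facts from \cite{Gr}, see also \cite[\S2.7, \S8]{Mat}. The manifold $X$ is homeomorphic to a quintic, condition (C) holds, $\dim H^{1,1}=101$, and $H^q(B,\F^q)\cong H^{2q}(X,\Z_2)$. As the degree is odd, (P) holds. The real loci are closed orientable $3$-manifolds, so Theorem \ref{T3}(b) and Poincar\'e duality give
\begin{equation}\label{quinticformula}
H_1(\Sigma_\tau,\Z)\cong\Z_2\oplus2H_1(\check\Sigma,\Z_\tau)
\end{equation}
for every twist. We also use that $b_1(\Sigma,\Z_2)=29$ and $b_1(\check\Sigma,\Z_2)=101$, as computed in \cite{AP}. To prove Theorem \ref{T4} we shall construct enough integral classes.

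\subsection{The twists}
Here $B$ is the boundary of the simplex
\[ \Big\{(a_0,\dots,a_4)\in\R_{\ge0}^5:\textstyle\sum a_i=5\Big\}, \]
and the origin of the lattice is $(1,1,1,1,1)$. The linear functions mod $2$ on the lattice form the space
\[ M=\Big\{\textstyle\sum c_ia_i:\ c_i\in\Z_2,\ \sum c_i=0\Big\}. \]
The element $n_i=a_i+1$ of $M$ equals $1$ on the facet $a_i=0$.

Let $\mathcal P$ be the set of the $105$ lattice points of the $2$-skeleton. Two of them are \emph{adjacent} if they lie in a common $2$-face and differ by moving one unit from one coordinate to another. This triangulates the $2$-skeleton. The graph $\Delta$ cuts it into the closed dual cells $Z_v$, $v\in\mathcal P$, and two distinct cells meet exactly when their points are adjacent.

The manifold $B_0$ is covered by the open facets and by disjoint neighborhoods $N_v$ of the sets $Z_v-\Delta$. The chart on $N_v$ is the projection along $v$. Thus $V=v^\perp\subset M$ on $N_v$, and $V=M/\langle n_i\rangle$ on the $i$-th facet. The two are glued by the quotient map.

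A function $l:\mathcal P\to\Z_2$ defines a $V$-torsor $A^l$. Its fibre is $\{m\in M:m(v)=l(v)\}$ on $N_v$ and $M/\langle n_i\rangle$ on the $i$-th facet, with the same gluing. An element $m\in M$ gives a section of $A^l$ away from the cells $Z_v$ with $m(v)\ne l(v)$. The vertices of a triangle are linearly independent mod $2$, so such sections exist near every point of $B$. Hence $A^l$ has a class $L(l)\in H^{1,1}$, which is additive in $l$.

A section of $A^l$ over $B_0$ is a family $m_v\in M$ with $m_v(v)=l(v)$, such that $m_v\equiv m_w$ mod $n_i$ whenever $v$ and $w$ lie in the $i$-th facet. Adjacent points lie in two common facets, so all the $m_v$ are equal. Thus $L(l)=0$ if and only if $l\in M$. Counting dimensions, we get
\[ H^{1,1}\cong\Z_2^{\mathcal P}/M. \]
The same construction over $\Z$ lifts $L(l)$ to $H^1(B,j_*\Lambda^*)$, so it is the class of a Lagrangian section \cite[\S4.1]{Mat}.

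\subsection{Integral cocycles}
Let $\one_K$ be the indicator function of $K\subset\mathcal P$. We call $K$ \emph{isolated for $l$} if $l+\one_K$ agrees with some $m\in M$ on $K$ and on all points adjacent to a point of $K$.

\begin{lem}\label{cocycle}
Let $L_\tau=L(l)$. Then $b_1(\Sigma_\tau,\Q)$ is at least the dimension of the subspace of $H^{1,1}/\langle L_\tau\rangle$ spanned by the classes $L(\one_K)$, where $K$ is isolated for $l$.
\end{lem}

\begin{proof}
Let $K$ and $m$ be as in the definition, and put $Z=\bigcup_{v\in K}Z_v$. Let $O$ be the complement of the cells which do not meet $Z$. It is an open neighborhood of $Z$. Translation by $m$ is an isomorphism of torsors $A^{\one_K}\to A^l$ over $O-\Delta$.

Subdivide $B$ so that every star $U_i$ which meets $Z$ lies in $O$. Choose sections $s_i$ of $A^{\one_K}$ over $U_i-\Delta$, taking the section given by $0\in M$ whenever $U_i$ misses $Z$. The integral \v Cech cocycle $[s_k]-[s_i]$ vanishes unless $U_i$ or $U_k$ lies in $O$. Translation by $m$ therefore turns it into a cocycle of $\pi_{\tau*}\Z$. Its reduction mod $2$ takes values in $\I^1_\tau$ and has symbol $s_k-s_i$, which represents $L(\one_K)$.

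The kernel of $H^1(B,\I^1_\tau)\to H^1(\Sigma_\tau,\Z_2)$ is generated by an element with symbol $\partial_\tau1=L_\tau$. So classes whose symbols are independent modulo $L_\tau$ are independent in $H^1(\Sigma_\tau,\Z_2)$. They are then independent in the free group $H^1(\Sigma_\tau,\Z)$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}: the untwisted case}
Let $l=0$. For $J\subset\{0,\dots,4\}$ of even cardinality, $a_J=\sum_{i\in J}a_i$ reduces to an element of $M$. It changes by at most $1$ between adjacent points. So for odd $k$ the set $\{a_J=k\}$ is isolated, with $m=a_J$. This gives the $30$ isolated sets
\[ \{a_i=2\},\qquad\{a_i=4\},\qquad\{a_i+a_j=3\},\qquad\{a_i+a_j=5\}. \]
Consider a relation between their classes,
\[ \sum_i\big(\alpha_i\one_{a_i=2}+\beta_i\one_{a_i=4}\big)+\sum_{i<j}\big(\gamma_{ij}\one_{a_i+a_j=3}+\varepsilon_{ij}\one_{a_i+a_j=5}\big)=\sum_ic_ia_i, \]
where $\sum c_i=0$. Let $\{i,j,k,r,s\}=\{0,\dots,4\}$. Evaluating at the points with $(a_i,a_j,a_k)=(3,1,1)$ and $(1,2,2)$ gives
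\[ \gamma_{ir}+\gamma_{is}=c_r+c_s,\qquad\alpha_j+\alpha_k+\gamma_{ij}+\gamma_{ik}=c_i. \]
Hence $c_i=\alpha_j+\alpha_k+c_j+c_k$ for all distinct $i,j,k$. So the $c_i$ are all equal, and therefore zero. It follows that all $\alpha_i$ have the same value $\alpha$, and all $\gamma_{ij}$ have the same value $\gamma$. The points with $(a_i,a_j)=(3,2)$ and $(4,1)$ then give $\varepsilon_{ij}=\alpha+\gamma$ and $\beta_i=\varepsilon_{ij}$.

The relations thus form a space of dimension at most $2$, and Lemma \ref{cocycle} gives $b_1(\Sigma,\Q)\ge28$. By \eqref{quinticformula} the group $H_1(\Sigma,\Z)$ also has a summand $\Z_2$. Since $b_1(\Sigma,\Z_2)=29$, it is $\Z^{28}\oplus\Z_2$ modulo odd torsion.

By \eqref{quinticformula} again, $H_1(\check\Sigma,\Z)$ has rank $28$ and no element of order $4$. Since $b_1(\check\Sigma,\Z_2)=101$, it is $\Z^{28}\oplus\Z_2^{73}$ modulo odd torsion.

\subsection{Proof of Theorem \ref{T4}: the twisted case}
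Take
\[ l(a)=1+\sum_{i<j}a_ia_j. \]
This function equals $1$ on the edges of the simplex and vanishes at $(3,1,1,0,0)$. That point is congruent mod $2$ to a sum of three vertices, so $l\notin M$ and $L_\tau=L(l)\ne0$.

We claim that every point $v\in\mathcal P$ is isolated for $l$. Put
\[ m(a)=\sum_k\big(v_k+l(v)\big)a_k. \]
Then $m(v)=1+l(v)$. If $w$ is obtained from $v$ by moving one unit between the coordinates $i$ and $j$, then
\[ m(w)=1+l(v)+v_i+v_j=l(w). \]
The coefficients of $m$ add up to $1+l(v)$. So $m\in M$ if $v$ lies on an edge of the simplex. If $v$ is interior to a $2$-face, all its adjacent points lie in that face. In that case we add to $m$, if necessary, a coordinate which vanishes on the face. This proves the claim.

By Lemma \ref{cocycle} we have $b_1(\Sigma_\tau,\Q)\ge100$. Since $\partial_\tau1\ne0$, the spectral sequence shows that $\Sigma_\tau$ is connected and that
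\[ b_1(\Sigma_\tau,\Z_2)\le(\dim H^{1,1}-1)+\dim H^{2,1}=101. \]
With the summand $\Z_2$ from \eqref{quinticformula}, this forces $H_1(\Sigma_\tau,\Z)\cong\Z^{100}\oplus\Z_2$ modulo odd torsion. The total mod $2$ Betti number of $\Sigma_\tau$ is $204$ and that of the quintic is $208$, so $\Sigma_\tau$ is of type $(M-2)$. \qed

\end{document}
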